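# Tight Bounds on Best-Response Strategies in Infinite Games of Incomplete Information

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the worst-case size of a best response in the two-player piecewise linear games of Reeves and Wellman (2004). Suppose the payoff function has $I\ge3$ regions, the type distribution has $J$ pieces, and the opponent's strategy has $K$ pieces, and let $N=I(J+K)$. The worst-case number of pieces in a best response is $\Theta(N2^{\alpha(N)})$, where $\alpha$ is the inverse Ackermann function. For $I=2$ it is $\Theta(J+K)$. This corrects the linear bound claimed in the original paper. We also compute a best response, and identify the types that have none, in time $O(N\alpha(N)\log N)$. The lower bound rests on a new geometric result: the lower envelope of $n$ parabolic segments can have $\Omega(n2^{\alpha(n)})$ pieces, matching the Davenport–Schinzel upper bound.

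## 1 Introduction

In a one-shot game of incomplete information, each agent learns a private *type* and then chooses an action. A strategy is a function from types to actions. It is a *best response* if it maximizes the expected payoff of every type against the opponent's strategy, and a pair of mutual best responses is a Bayes-Nash equilibrium. When types and actions are real numbers, exact computation requires a class of finitely describable strategies that is closed under best response. Its cost depends on how much a description can grow in one step.

Reeves and Wellman (2004) proposed piecewise linear strategies for a family of games that includes many auctions. Their main theorem concerns a payoff function with $I$ linear regions, a piecewise uniform type distribution with $J$ pieces, and an opponent strategy with $K$ pieces. It asserts that the best response is piecewise linear with at most $2(I-1)(J+K-2)$ piece boundaries. The accompanying algorithm has a stated running time of $O((IJK)^2)$.

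Piecewise linearity does hold whenever best responses exist. The count, however, is incorrect, and no change of constant repairs it. We find the correct order of growth, uniformly in all three parameters, and give a near-linear algorithm.

The upper bound follows from known results on envelopes of functions. Most of our work goes into the matching lower bound, for which we realize extremal Davenport–Schinzel sequences of order four, up to a constant factor, by parabolic segments. To our knowledge, the best previous lower bound for such segments was the $\Omega(n\alpha(n))$ bound inherited from straight segments (Wiernik and Sharir, 1988).

## 2 A Small Counterexample

Let the opponent's type $t'$ be uniform on $[0,3K]$. This distribution has $J=3$ pieces, counting the two of density zero. The opponent plays $a'=t'-j$ when $3j<t'\le3j+3$, for $j=0,\dots,K-1$. An agent of type $t$ who plays $a$ receives $t-t'$ if $a\ge a'$ and $0$ otherwise, so $I=2$.

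Expected utility is continuous in $a$ and constant on each side of $[0,2K+1]$. Inside that interval, away from the integers, its derivative is

$$\frac1{3K}\sum_{j:\;2j<a<2j+3}(t-a-j).$$

This has the sign of $t-\tau(a)$, where $\tau(a)$ is $a$ plus the mean of the indices in the sum. The function $\tau$ rises from $0$ to $3K$ with slope one, and jumps up by $1/2$ at each of $2,3,\dots,2K-1$.

Every type in $(0,3K)$ therefore has a unique best response. The resulting strategy has $2K-1$ pieces of slope one, separated by $2K-2$ constant pieces. That makes $4K-4$ boundaries, more than the claimed $2K+2$ as soon as $K\ge4$.

The original proof misses two effects. Both the stationary points and the breakpoints of expected utility can contribute pieces, as they do here. Also, the utility at a stationary point is quadratic in the type and is available only on an interval of types, so one is not taking a maximum of lines. The second effect causes superlinear growth.

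## 3 Infinite Games and Best Responses

Types and actions range over $\mathbb R$. Thresholds $\beta_2\le\dots\le\beta_I$ divide the line into $I\ge2$ consecutive intervals, called *regions*. A region may be open or closed at either end and may be a single point. The payoff is

$$u(t,a,t',a')=\theta_it+\rho_ia+\theta_i't'+\rho_i'a'+\phi_i\qquad\text{if }a+\gamma a'\text{ is in region }i.\tag{1}$$

The opponent's type $T$ is independent of the agent's. Its density is constant on each of $J$ intervals partitioning the line. The density must vanish on the two unbounded intervals, so $J\ge3$.

A strategy has $K$ *pieces* if it is affine on each of $K$ intervals partitioning the line; again single points are allowed. Against such a strategy $s$, expected utility is

$$EU(t,a)=E[u(t,a,T,s(T))].$$

A type need not have a best response. For example, in a first-price auction against a constant bid, a high type would like to outbid by an arbitrarily small amount. Our algorithm detects such types.

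Consider the instances with at most $I$ regions, $J$ distribution pieces and $K$ strategy pieces in which every type has a best response. Let $B(I,J,K)$ be the largest number of pieces that a best-response strategy is forced to have in such an instance.

The Ackermann hierarchy is given by $A_1(m)=2m$ and, for $k\ge2$, by $A_k(0)=1$ and $A_k(m)=A_{k-1}(A_k(m-1))$. Thus $A_2(m)=2^m$. Put $\alpha(n)=\min\{k\ge1:A_k(k)\ge n\}$. We use the standard facts that $A_k(m)$ is nondecreasing in both arguments for $m\ge1$, and that $\alpha(n^2)\le\alpha(n)+O(1)$.

**Theorem 1** *Let $J\ge3$, $K\ge1$ and $N=I(J+K)$. Then*

$$B(I,J,K)=\begin{cases}\Theta(J+K)&\text{if }I=2,\\ \Theta\big(N2^{\alpha(N)}\big)&\text{if }I\ge3,\end{cases}$$

*with absolute implied constants. The lower bounds hold even when all $\theta'_i$ are zero.*

Section 4 proves the upper bounds and Section 5 the lower bounds.

## 4 Existence and Computation of Best Responses

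We list $O(N)$ candidate strategies, each affine with a value that is at most quadratic in the type. We then take the upper envelope of these values, using the following known result.

> The upper envelope of $n$ polynomials of degree at most two, each restricted to an interval, has $O(n2^{\alpha(n)})$ pieces (Agarwal et al., 1989). It can be computed in time $O(n\alpha(n)\log n)$ (Hershberger, 1989; Sharir and Agarwal, 1995, Theorem 6.5).

Ties are broken by index, and an open endpoint is treated as an infinitesimally displaced closed one. Running times count arithmetic operations, comparisons and square roots.

**Theorem 2** *In every instance, the types can be partitioned into $O(N2^{\alpha(N)})$ intervals such that, on each, either no type has a best response or one affine function gives a best response for all types. The partition and the functions can be computed in time $O(N\alpha(N)\log N)$. If $\theta_1,\dots,\theta_I$ is a monotone sequence, then $O(N)$ intervals suffice.*

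*Proof.* Cut the opponent's type space at the piece boundaries of the density and of $s$. All the probability lies in at most $J+K-3$ bounded cells, on each of which the density is constant and $s$ is affine. Writing $u_i$ for the $i$th expression in Equation 1, we have

$$u=u_1+\sum_{i=2}^I(u_i-u_{i-1})\,\mathbf 1[a+\gamma a'\text{ is in region }i\text{ or higher}].$$

Integrate one term of the sum over one cell. If $\gamma s$ is constant on the cell, the indicator switches at a single value of $a$. Otherwise it selects a subinterval of the cell, one end of which moves affinely with $a$ until it reaches an end of the cell. In both cases the integral is a piecewise polynomial with at most two breakpoints in $a$.

Call these breakpoints *critical actions*, and the open intervals they leave *gaps*. There are fewer than $2N$ critical actions. We have

$$EU(t,a)=tX(a)+Y(a),$$

where on each gap $X$ is affine and $Y$ is at most quadratic. Sorting the critical actions and updating coefficients from left to right gives these polynomials, and the values at the critical actions, in time $O(N\log N)$.

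On the two unbounded gaps, $EU$ is affine in $a$, with slopes $\rho_1$ and $\rho_I$. If $\rho_1<0$ or $\rho_I>0$, no type has a best response and we are done. Otherwise take as candidates:

1. each critical action;
2. one fixed action in each gap;
3. for each gap with $Y''<0$, the stationary point of $EU(t,\cdot)$. This is an affine function of $t$, and we use it on the interval of types for which it lies in the gap.

Any type that has a best response has one among the candidates. Indeed, a maximum inside a gap with $Y''<0$ is stationary, and a convex function with an interior maximum is constant.

Let $V(t)$ be the upper envelope of the candidates' values. Let $V_{\lim}(t)$ be the upper envelope of the one-sided limits of $EU(t,\cdot)$ at the critical actions. These limits are $O(N)$ affine functions of $t$. The supremum over a gap is attained by a candidate or equals such a limit, so

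$$\sup_aEU(t,a)=\max\{V(t),V_{\lim}(t)\}.$$

A best response therefore exists exactly when $V(t)\ge V_{\lim}(t)$, and then the candidate attaining $V(t)$ is one. Compute both envelopes and overlay them. On each resulting interval, the comparison is a quadratic inequality. This proves the general bounds.

Now suppose the $\theta_i$ are monotone. After replacing $t$ by $-t$ if necessary, $X$ is nondecreasing, because $X(a)$ is the expected value of the $\theta_i$ selected by $a+\gamma s(T)$. List the gaps and critical actions from left to right, and let $V_j(t)$ be the supremum of $EU(t,\cdot)$ over the $j$th.

For $j<j'$, choose a number $\hat x$ weakly separating the values of $X$ on the two sets. Then $V_j(t)-t\hat x$ is nonincreasing and $V_{j'}(t)-t\hat x$ is nondecreasing. Hence $V_{j'}-V_j$ is nondecreasing, and the types for which a given $V_j$ is maximal form an interval. On that interval, a comparison of $O(1)$ quadratics determines whether the $j$th set contains a maximizer and which candidate it is. The common refinement of all these intervals has $O(N)$ parts. $\square$

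The monotone case includes every game with $I=2$, and every game in Table 1 of Reeves and Wellman (2004).

## 5 Worst-Case Examples

We first construct parabolic segments with a large envelope. We then encode them in a game in two ways, once in the opponent's behavior and once in the payoff function. Finally we replicate the encoding to obtain the product $I(J+K)$.

### 5.1 Parabolic Segments

A *segment* is a quadratic polynomial $p$ together with a nondegenerate compact interval $D_p$, its domain. A *switch* of a family of segments is a triple $\tau_1<\tau_2<\tau_3$ such that one segment is strictly lowest at both $\tau_1$ and $\tau_3$, and another is strictly lowest at $\tau_2$. Switches are *disjoint* if their intervals $[\tau_1,\tau_3]$ are disjoint.

**Theorem 3** *For every $n\ge2$, some family of at most $n$ parabolic segments has at least $n2^{\alpha(n)-10}$ disjoint switches. Hence the worst-case complexity of the lower envelope of $n$ parabolic segments is $\Theta(n2^{\alpha(n)})$.*

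The construction maintains many sites at which several segments are almost tangent. The inductive step splits each site into two mirror-image groups of sites, doubling the number of sites on each segment. This is possible only if the segments at the old site have particular curvatures. We therefore prove a statement in which the curvatures can be prescribed arbitrarily.

A *site* $v$ consists of a number $x_v$ and an affine function $\ell_v$. Write

$$Q_v^c(x)=\ell_v(x)+c(x-x_v)^2.$$

Fix integers $k,m\ge0$ and real parameters $0<\kappa_1<\dots<\kappa_m<\kappa$ and $H\ge1$. The *window* of $v$ is $W_v=[x_v-H,x_v+H]$. A *$(k,m)$-configuration* consists of finitely many sites with disjoint windows, finitely many segments colored from $\{1,\dots,m\}$, and an incidence relation, subject to four conditions.

- **(C1)** Each site is incident to exactly one segment of each color. Each segment is incident to exactly $2^k$ sites.
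- **(C2)** If $p$ has color $j$ and is incident to $v$, then $W_v\subseteq D_p$ and $|p-Q_v^{\kappa_j}|\le1/H$ on $W_v$.
- **(C3)** If $p$ is not incident to $v$, then $p\ge\ell_v+H$ on $W_v\cap D_p$.
- **(C4)** If $v'\ne v$, then $Q_{v'}^{\kappa}\ge\ell_v+H$ on $W_v$.

These conditions survive horizontal translation, reflection in a vertical line, and the addition of one affine function to all segments and all $\ell_v$.

Define $f(0,m)=f(k,0)=1$ and, for $k,m\ge1$,

$$f(k,m)=2f(k,m-1)\cdot f\big(k-1,f(k,m-1)\big).$$

**Lemma 1** *For all $k,m\ge0$ and every choice of the real parameters, there is a $(k,m)$-configuration with $f(k,m)$ sites.*

*Proof.* For $m=0$, take one site and no segments. For $k=0$, take one site with $x_v=0$ and $\ell_v=0$, and the segments $\kappa_jx^2$ on $[-H,H]$.

Let $k,m\ge1$, and use lexicographic induction on $(k,m)$. With $\kappa_0=0$, choose

$$\kappa_{m-1}<\kappa'<\kappa_m<\kappa''<\kappa.$$

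Take a $(k,m-1)$-configuration $\mathcal S'$ for the parameters $\kappa_1,\dots,\kappa_{m-1},\kappa'$ and $2H$. It has $f=f(k,m-1)$ sites. Shrink its windows to radius $H$.

*Step 1: reflect.* Let site $i$ of $\mathcal S'$ have position $\xi_i$ and slope $\sigma_i$. Translate $\mathcal S'$ to the right by $L$, and then add the function $2\kappa_mLx$. Call the resulting sites $i^+$. For large $L$, put

$$c_i=\frac{\sigma_i+2\kappa_mL}{2(\xi_i+L)},\qquad P_i=Q_{i^+}^{c_i}.$$

Then $P_i'(0)=0$, so $P_i(x)=c_ix^2+b_i$ for some $b_i$. Also $c_i\to\kappa_m$ as $L\to\infty$. Fix $L$ so large that all windows and domains lie in $(0,\infty)$ and, for all $i$,

$$\kappa'<c_i<\kappa'',\qquad|c_i-\kappa_m|H^2\le\frac1{2H},\qquad(\kappa-\kappa'')x_{i^+}^2\ge H.$$

Let $\mathcal T$ be this configuration together with its reflection in $x=0$, whose sites we call $i^-$. Since $P_i$ is even, it also equals $Q_{i^-}^{c_i}$. Four properties follow.

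(a) $|P_i-Q_{i^\pm}^{\kappa_m}|\le1/(2H)$ on $W_{i^\pm}$, by the choice of $L$.

(b) If $j\ne i$, then $P_i\ge\ell_{j^\pm}+2H$ on $W_{j^\pm}$. For $j^+$ this is (C4) for $\mathcal S'$, since $c_i>\kappa'$. For $j^-$ it follows by symmetry.

(c) The $c_i$ are distinct. By (b), $P_i-P_j$ is positive at $x_{j^+}$ and negative at $x_{i^+}$, so it is not constant.

(d) The sites of $\mathcal T$ satisfy (C4) with parameter $\kappa$. For sites with different indices, use (b) and $Q_{i^\pm}^\kappa\ge P_i$. On $W_{i^-}$, which lies in $(-\infty,0)$,

$$Q_{i^+}^\kappa=P_i+(\kappa-c_i)(x-x_{i^+})^2\ge\ell_{i^-}+H.$$

The remaining case is symmetric.

Renumber so that $c_1<\dots<c_f$. Choose $R$ such that all windows and domains of $\mathcal T$ lie in $[-R,R]$, all $|b_i|\le R$, and every site $v$ of $\mathcal T$ satisfies

$$\ell_v\le R\ \text{ on }W_v,\qquad Q_v^\kappa(x)\ge\kappa''x^2-R\ \text{ for all }x\in\mathbb R.\tag{2}$$

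The last requirement can be met because $\kappa>\kappa''$.

*Step 2: substitute.* Take a $(k-1,f)$-configuration $\mathcal S^*$ for the parameters $c_1,\dots,c_f,\kappa''$ and $H^*=2R+2H$.

Replace each site $w$ of $\mathcal S^*$ by a copy $\mathcal T_w$ of $\mathcal T$, translated by $x_w$ and with $\ell_w$ then added. The windows and domains of $\mathcal T_w$ lie in the old window of $w$.

Raise each segment of $\mathcal S^*$ of color $i$ by $b_i$, and recolor it $m$. For every $w$ to which it was incident, make it incident to the sites $i^+$ and $i^-$ of $\mathcal T_w$.

*Step 3: verify.* There are $2f\cdot f(k-1,f)$ sites, and their windows are disjoint. Condition (C1) holds because each segment of $\mathcal S^*$ has doubled its number of incidences. The segments of colors below $m$ inherit (C2) and (C3), since their domains meet no window outside their own copy of $\mathcal S'$.

Let $p$ be a segment of $\mathcal S^*$ of old color $i$, and let $v$ be a site of $\mathcal T_w$. If $p$ was incident to $w$, then on the old window of $w$,

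$$\big|p(x)+b_i-\ell_w(x)-P_i(x-x_w)\big|\le\frac1{H^*}\le\frac1{2H}.$$

With (a), this gives (C2) when $v=i^\pm$. With (b), it gives (C3) for every other $v$. If $p$ was not incident to $w$, then on $W_v\cap D_p$,

$$p+b_i\ge\ell_w+H^*-R\ge\ell_v+H^*-2R\ge\ell_v+H,$$

which is (C3).

Condition (C4) within one copy is (d). Finally, let $v'$ belong to $\mathcal T_{w'}$ with $w'\ne w$. Equation 2 and (C4) for $\mathcal S^*$ give, on $W_v$,

$$Q_{v'}^\kappa\ge Q_{w'}^{\kappa''}-R\ge\ell_w+H^*-R\ge\ell_v+H.\qquad\square$$

*Proof of Theorem 3.* We first show that

$$2f(k,m)+3\le A_{k+2}(2m+3).\tag{3}$$

If $k=0$ or $m=0$, the left side is $5$ and the right side is at least $8$. Otherwise put $f=f(k,m-1)$, $y=A_{k+2}(2m+1)$ and $z=A_{k+1}(y)$. By induction, $y\ge2f+3$ and $z\ge2f(k-1,f)+3$. Since $z\ge y\ge5$,

$$2f(k,m)+3\le yz\le z^2\le2^z\le A_{k+1}(z)=A_{k+2}(2m+3).$$

Now take a $(k,2)$-configuration with $\kappa_1=1$, $\kappa_2=3$ and $\kappa=H=4$, and raise the segments of color 1 by one unit. Measure heights relative to $\ell_v$ at the points $x_v-1,x_v,x_v+1$. Up to errors of $1/4$, the incident segment of color 1 has heights $2,1,2$, and that of color 2 has heights $3,0,3$. Any other segment defined at one of these points has height at least $4$. So each site gives a switch.

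By (C1), there are $n_k=2f(k,2)/2^k$ segments and $2^{k-1}n_k$ sites. Let $k=\max\{0,\alpha(n)-8\}$. If $k=0$, then $n_k=2\le n$. Otherwise Equation 3 gives

$$n_k\le A_{k+2}(7)\le A_{k+7}(k+7)<n.$$

Place $\lfloor n/n_k\rfloor$ copies side by side. They use between $n/2$ and $n$ segments, so they have at least $2^{k-2}n\ge n2^{\alpha(n)-10}$ disjoint switches. The matching upper bound was quoted in Section 4. $\square$

### 5.2 From Segments to Utilities

Take a family from Theorem 3, and let $p_1,\dots,p_n$ be its segments. Negate them, so that switches refer to the highest segment. Rescale the horizontal axis so that all domains $D_i=[l_i,r_i]$ lie in $[0,1]$. This axis is now the agent's type.

For a large constant $\Lambda$, let $\Lambda_i>0$ be the leading coefficient of $p_i(t)+\Lambda t^2$. Define the *arcs*

$$g_i(t,z)=p_i(t)+\Lambda t^2-\Lambda_i\big(t-l_i-z(r_i-l_i)\big)^2,\qquad z\in[0,1].$$

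The terms in $t^2$ cancel, so each arc has the form

$$g_i(t,z)=t\big((1-z)x_i^0+zx_i^1\big)+(1-z)y_i^0+zy_i^1+\delta_iz(1-z),\qquad\delta_i>0.\tag{4}$$

Moreover,

$$\max_zg_i(t,z)=p_i(t)+\Lambda t^2-\Lambda_i\operatorname{dist}(t,D_i)^2.$$

Fix $\Lambda$ large enough that, at each of the finitely many points of the switches, the highest segment also has the strictly largest value of $\max_zg_i$.

An instance *implements* the arcs if there are disjoint compact action intervals $Z_1,\dots,Z_n$ such that, for $t\in[0,1]$:

- with $Z_i$ parameterized affinely by $z\in[0,1]$, we have $EU=g_i(t,z)+e(t)$ on $Z_i$, where $e$ does not depend on $i$;
- every action outside $Z=\bigcup_iZ_i$ is strictly worse than some action in $Z$.

At a switch, any best-response strategy then takes values in $Z_i,Z_j,Z_i$, in that order, for some $i\ne j$. No affine function does this. Hence **the strategy has at least as many pieces as there are disjoint switches**.

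From now on $\gamma=-1$ and all $\theta'_i=0$, so only the distribution of the opponent's action $a'$ matters. An *$M$-piece law* has a density that is constant on each of at most $M$ consecutive bounded intervals and zero elsewhere. Such a law arises in either of two ways:

- with $J=M+2$ and $K=1$, by giving $T$ this law and taking $s$ to be the identity;
- with $J=3$ and $K=M$, by taking $T$ uniform on $[0,1]$ and $s$ to be the quantile function.

Because $a'$ has a density, expected utility is continuous and payoffs at the thresholds are immaterial.

### 5.3 A Game with Three Regions

**Lemma 2** *Any $n$ arcs of the form (4) can be implemented with three regions and a $(6n+5)$-piece law, so that every type has a best response.*

*Proof.* Let $\bar x$ be the largest of the numbers $|x_i^0|,|x_i^1|$. Adding a common constant to the arcs, assume that all $y_i^0,y_i^1>2+4\bar x$.

We construct a polygonal path in coordinates $(a,\nu,x)$. Along it $a$ will increase strictly, $\nu$ will never decrease, and $x$ will change only on edges where $\nu$ increases. Our goal is to make $h=tx-a\nu$ trace the arcs. Put $y=-a\nu$. On an edge from $(a_0,\nu_0,x_0)$ to $(a_1,\nu_1,x_1)$, parameterized by $z\in[0,1]$,

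$$h=t\big((1-z)x_0+zx_1\big)+(1-z)y_0+zy_1+(a_1-a_0)(\nu_1-\nu_0)z(1-z).\tag{5}$$

Start at $(-1,0,0)$. For each $i=1,\dots,n$, append three edges.

1. *Ascent.* The current point has $a_0<0$ and $y_0\in\{0,1\}$. Move to $a_1=2a_0/3$, $\nu_1=-y_i^0/a_1$, $x_1=x_i^0$. Then $\nu_1>\nu_0$ and $(a_1-a_0)(\nu_1-\nu_0)\le y_i^0/2$. For $t\in[0,1]$ we get $\partial h/\partial z\ge y_i^0/2-1-2\bar x>0$.

2. *Arc.* From the new current point, move to $x_1=x_i^1$ and $a_1=-y_i^1/\nu_1$, where $\nu_1>\nu_0$ solves $(a_1-a_0)(\nu_1-\nu_0)=\delta_i$. A solution exists because the left side is continuous, vanishes at $\nu_1=\nu_0$, and tends to infinity. It has $a_0<a_1<0$. By Equation 5, $h=g_i$ on this edge. Let $Z_i=[a_0,a_1]$.

3. *Descent.* Keeping $\nu$ and $x$ fixed, increase $a$ until $y=1$, or until $a=0$ if $i=n$. Here $h$ decreases strictly.

Choose $\nu^*$ larger than the final value of $\nu$. Add an initial edge from $(-2,-\nu^*,0)$ and a final edge to $(1,\nu^*,0)$. For $t\in[0,1]$, we have $h\le\bar x$ on these two edges, whereas $h>\bar x$ on the arcs. The path has $3n+2$ edges and defines functions $\nu(a)$ and $x(a)$ on $[-2,1]$.

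For a large constant $\lambda$, define $G$ on $[-4,-1]\cup[0,3]$ by

$$G(a\pm2)=\frac12+\frac{\nu(a)}{4\nu^*}\pm\Big(\frac14+\frac{x(a)}{2\lambda}\Big),\qquad a\in[-2,1].$$

Then $G(-4)=0$, $G(-1)=G(0)=1/2$ and $G(3)=1$. Extend $G$ by constants. Since $x$ changes only where $\nu$ increases, $G$ is nondecreasing for large $\lambda$. It is thus the distribution function of a $(6n+5)$-piece law.

Give $a'$ this law, and take

$$u=\begin{cases}2\nu^*a&\text{if }a-a'<-2,\\ \lambda t&\text{if }-2\le a-a'\le2,\\ -2\nu^*a&\text{if }a-a'>2.\end{cases}$$

Then

$$EU(t,a)=\lambda t\big(G(a+2)-G(a-2)\big)-2\nu^*a\big(G(a+2)+G(a-2)-1\big).$$

On $[-2,1]$ this equals $\lambda t/2+h$. For $a<-2$ we have $G(a-2)=0$ and $G(a+2)\le1/2$. For $a>1$ we have $G(a+2)=1$ and $G(a-2)\ge1/2$. In both ranges, $EU\le\lambda t/2-\nu^*|a|$ when $t\ge0$. The arcs are therefore implemented.

Finally, for every $t$, $EU(t,a)\to-\infty$ as $|a|\to\infty$, so a best response exists. $\square$

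### 5.4 A Game with a Uniform Opponent

Call a payoff *shift-invariant* if it is unchanged when the same number is added to $t$, $a$ and $a'$.

**Lemma 3** *Any $n$ arcs of the form (4) can be implemented by a shift-invariant payoff with $3n+1$ regions, against $a'$ uniform on $[0,1]$.*

*Proof.* Put $d=a-a'$ and, for $i=1,\dots,n$, define

$$u=\begin{cases}x_i^0(t-a')+\eta_i^0+\psi_i(3i-d)&\text{if }3i-1\le d<3i,\\ x_i^1(t-a')+\eta_i^1+\psi_i(d-3i)&\text{if }3i\le d<3i+1.\end{cases}$$

For all other $d$, let $u=-P$. At $a=3i+z$ with $z\in[0,1]$, integration gives

$$EU=t\big((1-z)x_i^0+zx_i^1\big)-\frac{x_i^0(1-z^2)+x_i^1z^2}2+\eta_i^0(1-z)+\eta_i^1z+\psi_i\frac{z^2+(1-z)^2}2.$$

The functions $1-z$, $z$ and $z^2+(1-z)^2$ span the quadratics. We can therefore choose $\eta_i^0,\eta_i^1,\psi_i$ so that $EU=g_i$ on $Z_i=[3i,3i+1]$.

The probability of receiving $-P$ falls linearly from one to zero on $[3i-1,3i]$, and rises linearly from zero to one on $[3i+1,3i+2]$. The remaining part of $EU$ does not depend on $P$ and has bounded derivative on these intervals for $t\in[0,1]$. For large $P$, then, $EU$ increases strictly on the first interval and decreases strictly on the second. It equals $-P$ for $a\le2$ and for $a\ge3n+2$. So every action outside $Z$ is strictly worse than an endpoint of some $Z_i$. $\square$

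### 5.5 Replication

**Lemma 4** *Suppose a payoff $u$ with $I_0$ regions, played against an $M$-piece law, implements arcs that have $q$ disjoint switches. For each $r\ge1$ there is an instance in which every type has a best response and every best-response strategy has at least $rq$ pieces. It can be chosen to have:*

*(a) $r(I_0+1)+1$ regions and the same law; or*

*(b) $I_0+2$ regions and a $(2r-1)$-piece law, provided $u$ is shift-invariant and the original law is uniform on $[0,1]$.*

*Proof.* Let the compact interval $Z'$ support the law. Choose $R$ larger than every $|\beta_i|$ and every $|a-a'|$ with $a\in Z$ and $a'\in Z'$. Choose $\sigma>\max_i|\theta_i|$, and set

$$\tilde u=\begin{cases}0&\text{if }a-a'<-R,\\ u+\sigma(t-a')+W&\text{if }|a-a'|\le R,\\ 2\sigma(t-a')&\text{if }a-a'>R.\end{cases}$$

Let $\tilde E(t,a)$ be its expectation, and let $Z^+=Z'+[-R,R]$. Take $W$ so large that the middle expression exceeds both outer ones for all $(t,a,a')\in[0,1]\times Z^+\times Z'$.

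For $t\in[0,1]$ and $a\in Z^+$, we then have

$$\tilde E(t,a)\le EU(t,a)+\sigma(t-E[a'])+W,$$

with equality on $Z$. Actions outside $Z^+$ receive only the outer payoffs and are strictly worse than actions in $Z$. So the types in $[0,1]$ have the same best responses under $\tilde u$ as under $u$.

In the middle band, the coefficient of $t$ lies strictly between $0$ and $2\sigma$, and $a$ and $a'$ are bounded. Hence $\tilde u\le0$ for all sufficiently negative $t$, and $\tilde u\le2\sigma(t-a')$ for all sufficiently large $t$. It follows that there is $C_0>0$ such that $a$ maximizes $\tilde E(t,\cdot)$ whenever $t,a\le-C_0$ or $t,a\ge C_0$.

Put $C=C_0+1+\max_{a\in Z}|a|$ and

$$U(t,a)=\sum_{l=0}^{r-1}\tilde E(t-lC,a-lC).$$

Let $t\in[0,1]$, let $a\in Z$ be a best response to $t$ in the original instance, and let $0\le j<r$. At type $t+jC$, the action $a+jC$ maximizes every summand simultaneously. Every maximizer of $U(t+jC,\cdot)$ must therefore maximize the $j$th summand, and so is an original best response shifted by $jC$.

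Each switch thus appears $r$ times, in disjoint intervals of types, which forces $rq$ pieces. A maximizer exists for every type because $U(t,\cdot)$ is continuous and is constant near each of $\pm\infty$.

For (a), $U$ is the expectation of $\sum_l\tilde u(t-lC,a-lC,a')$. This payoff has the form (1), with at most $r(I_0+1)$ thresholds.

For (b), $\tilde u$ is shift-invariant, so $\tilde u(t-lC,a-lC,a')=\tilde u(t,a,a'+lC)$. Thus $U/r$ is the expectation of $\tilde u$ when $a'$ is uniform on $\bigcup_l[lC,lC+1]$. $\square$

### 5.6 Proof of Theorem 1

The upper bounds follow from Theorem 2. For the lower bounds, let $M=\max\{J-2,K\}$. Then $M\ge(J+K)/4$, and every $M$-piece law is available.

First let $I=2$. Take the first-price payoff $(t-a)\mathbf 1[a\ge a']$, and a law whose density $G'$ takes $M$ strictly decreasing positive values on consecutive intervals. Every type has a best response. On the support, the derivative of $EU$ has the sign of $t-\tau(a)$, where $\tau(a)=a+G(a)/G'(a)$. This function has slope two and jumps upward between consecutive intervals. For types in its range the best response is unique, and it has $M$ pieces of slope $1/2$ separated by constant pieces. Hence $B(2,J,K)\ge M$.

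Now let $I\ge3$. If $\max\{I,M\}<17$, then $N$ is bounded and there is nothing to prove. Otherwise we implement the family of Theorem 3 as follows.

- If $M\ge I$, use Lemma 2 with $n=\lfloor(M-5)/6\rfloor$. For $I\ge5$, apply Lemma 4(a) with $r=\lfloor(I-1)/4\rfloor$. For $I\in\{3,4\}$, keep the instance as it is and put $r=1$.
- If $I>M$, use Lemma 3 with $n=\lfloor(I-3)/3\rfloor$, and apply Lemma 4(b) with $r=\lceil M/2\rceil$.

Each instance has at most $I$ regions and an $M$-piece law, and forces at least $rn2^{\alpha(n)-10}$ pieces. In both cases $rn=\Omega(N)$ and $N=O(n^2)$, so $\alpha(n)\ge\alpha(N)-O(1)$. The number of pieces is therefore $\Omega(N2^{\alpha(N)})$. $\square$

## 6 Related Work

The class of games, and the method of comparing breakpoints with stationary points, are due to Reeves and Wellman (2004). Later computational work includes numerical equilibrium search with verification in combinatorial auctions (Bosshard et al., 2020) and the complexity of equilibria in symmetric first-price auctions (Filos-Ratsikas et al., 2026). We know of no earlier correction or sharpening of the piece count. Our argument for monotone $\theta_i$ is the usual one from monotone comparative statics (Topkis, 1978; Athey, 2001).

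Sharir and Agarwal (1995) give a general account of Davenport–Schinzel sequences. Hart and Sharir (1986) showed that their maximum length at order three is $\Theta(n\alpha(n))$, and Wiernik and Sharir (1988) attained this order of growth with straight segments. Agarwal et al. (1989) obtained $\Theta(n2^{\alpha(n)})$ at order four, with a lower bound given by abstract sequences. Pettie (2015) lists the extension of geometric realizations to polynomials and polynomial segments as an open problem. Nivasch (2015) shows that geometric constraints can prevent the standard sequences from being realized, in the case of chords of a parabola.

The combinatorial recursion in Lemma 1, which doubles each block of one sequence and inserts its symbols into copies of another, is that of Agarwal et al. as simplified by Nivasch (2010). Placing small copies of one configuration where the curves of another meet comes from the constructions for straight segments by Wiernik and Sharir and by Shor (see Sharir and Agarwal, 1995). Our contribution is the realization by parabolas, through the induction on prescribed curvatures and the reflection in a distant axis.

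## 7 Conclusion

With three or more payoff regions, the worst-case best response in a piecewise linear game has $\Theta(N2^{\alpha(N)})$ pieces, for every balance among the three size parameters. With two regions the worst case is linear, and a linear upper bound holds whenever the type coefficients are monotone. The proof also determines the worst-case complexity of the envelope of parabolic segments.

Our algorithm runs within a logarithmic factor of the worst-case output size, but we have not shown its running time to be optimal. The lower-bound instances use very large coefficients, and it remains open how large a best response can be when the coefficients are polynomially bounded integers.

## References

P. K. Agarwal, M. Sharir, and P. Shor. Sharp upper and lower bounds on the length of general Davenport–Schinzel sequences. *Journal of Combinatorial Theory A*, 52:228–274, 1989.

S. Athey. Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. *Econometrica*, 69:861–889, 2001.

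V. Bosshard, B. Bünz, B. Lubin, and S. Seuken. Computing Bayes-Nash equilibria in combinatorial auctions with verification. *Journal of Artificial Intelligence Research*, 69, 2020.

A. Filos-Ratsikas, Y. Giannakopoulos, A. Hollender, and C. Kokkalis. Settling the complexity of equilibrium computation in symmetric first-price auctions. arXiv:2603.24317, 2026.

S. Hart and M. Sharir. Nonlinearity of Davenport–Schinzel sequences and of generalized path compression schemes. *Combinatorica*, 6:151–177, 1986.

J. Hershberger. Finding the upper envelope of $n$ line segments in $O(n\log n)$ time. *Information Processing Letters*, 33:169–174, 1989.

G. Nivasch. Improved bounds and new techniques for Davenport–Schinzel sequences and their generalizations. *Journal of the ACM*, 57(3), 2010.

G. Nivasch. On the zone of a circle in an arrangement of lines. arXiv:1503.03462, 2015.

S. Pettie. Sharp bounds on Davenport–Schinzel sequences of every order. *Journal of the ACM*, 62(5), 2015.

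D. M. Reeves and M. P. Wellman. Computing best-response strategies in infinite games of incomplete information. In *Uncertainty in Artificial Intelligence*, 2004. arXiv:1207.4171.

M. Sharir and P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications*. Cambridge University Press, 1995.

D. M. Topkis. Minimizing a submodular function on a lattice. *Operations Research*, 26:305–321, 1978.

A. Wiernik and M. Sharir. Planar realizations of nonlinear Davenport–Schinzel sequences by segments. *Discrete & Computational Geometry*, 3:15–47, 1988.
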